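\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TD}{TD}

\title{Auditable Quantum Decisions\\ \large The Price of Leaving the Data Intact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision about classical records can be checked against those records afterwards. A decision about quantum records may destroy them. Perrier's roadmap for ethical quantum computing identifies this obstacle to auditing and proposes gentle measurement as a way to combine privacy with the preservation of data. In this paper, we determine how far that proposal can go. Consider a binary decision on $n$ registers of dimension $d$ that is $\varepsilon$-differentially private, or $\varepsilon$-Lipschitz fair, on product inputs, with $\varepsilon\ge1/n$. Allow it to be replaced by any gentle procedure. We show that the worst-case error of the best replacement has order $\min\{1,\varepsilon n/(1+\log n/\log d)\}$. Our bounds match up to constants when $d\ge\log n$, and up to a factor $\log\log n$ for every $d$. This answers negatively the approximate form of a question of Aaronson and Rothblum: the threshold for qubits is near $\varepsilon=(\log n)/n$ rather than $1/\sqrt n$. We also answer their computational question. Assuming the hardness of learning with errors, an efficient private algorithm can have a gentle implementation but no efficient one.
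\end{abstract}

\section*{Declarations}
\textbf{Data and code} This work is theoretical. It uses no data, experiments or code.

\section{Introduction}
Perrier \cite{perrier} argues that the physics of quantum information gives rise to ethical problems of its own, and sets out programmes for studying them. Three of these concern auditing a computation that measurement disturbs, imposing Lipschitz fairness, and protecting privacy. For the last, the roadmap points to the connection between differential privacy and gentle measurement found by Aaronson and Rothblum \cite{AR}. Its discussion is qualitative. We give a quantitative answer to a question that joins the three programmes.

\subsection{Why non-destructive decisions?}
Suppose that $n$ records are prepared independently, one in each quantum register, and that a measurement then makes a decision. Suppose also that the decision has been certified private or fair on all such inputs. A regulator now asks that the records survive, so that the decision can be contested and run again. Can the operator comply?

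The original measurement need not be retained. Entangled inputs never occur, so the operator may use any procedure with nearly the same acceptance probabilities on product inputs. Even with this freedom, compliance can force a large change in the decisions made. For classical records the corresponding cost is zero, since they can be copied.

\subsection{Results and Contributions}
\begin{enumerate}
\item \textit{The price of gentleness} (Theorem~\ref{thm:main}). We bound the error of the best gentle replacement from above and below, for every local dimension. The bounds match for $d\ge\log n$. Weak depolarising noise attains the upper bound.
\item \textit{Local measurements} (Theorem~\ref{thm:local}). We give an $O((\log n)/n)$-private decision, built from single-qubit measurements, which sufficiently gentle procedures approximate scarcely better than a coin toss does.
\item \textit{Computational cost} (Theorem~\ref{thm:lwe}). Under learning with errors (LWE), efficient privacy does not imply efficient gentleness, even when a gentle implementation exists.
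\end{enumerate}

\subsection{Structure}
Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:over} gives the definitions and the main theorem, whose two halves are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:local} treats local measurements and Section~\ref{sec:lwe} treats complexity. Section~\ref{sec:conc} records what remains open.

\section{Privacy, Fairness and Gentleness}\label{sec:lit}
\subsection{Existing literature}
Lipschitz fairness is due to Dwork et al.\ \cite{fair}, who also observed its kinship with differential privacy \cite{dp}. Quantum versions were studied by Perrier \cite{qfml} and by Guan, Fang and Ying \cite{guan}. Those works concern the outputs of a classifier rather than the survival of its input.

The closest work is that of Aaronson and Rothblum \cite{AR}. They prove that a measurement which is $\varepsilon$-private on product states is $O(\varepsilon\sqrt n)$-gentle on them, provided it consists of projective measurements of the separate registers followed by classical processing \cite[Lemma 31]{AR}. They ask whether the restriction to product measurements can be removed, either exactly or after substituting a measurement with essentially the same statistics on product states. They also ask whether some efficient algorithm with $\varepsilon\ll1/\sqrt n$ lacks an efficient gentle implementation. We address the substitution question and the computational question.

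Butucea, Johannes and Stein \cite{bjs1,bjs2} sharpen the relation between privacy and gentleness when both are imposed on each register separately. De Palma et al.\ \cite{w1} prove concentration for Lipschitz observables, but their Lipschitz condition also constrains entangled inputs. For an arbitrary decision certified only on product inputs, the only earlier replacement bound we know is the elementary one: ignoring the data incurs error at most $\varepsilon n$.

\subsection{Sources of our methods}
Lemma~\ref{lem:rigid} is a product-state form of the relation between average and entanglement fidelity \cite{nielsen}. Our Gaussian construction uses the second moment method familiar from spiked tensors \cite{pwb}. Aubrun, Szarek and Ye \cite{asy} study the separability of related random states. The upper bound uses a quantum Efron--Stein decomposition, a tool also applied to measurement damage by Chen et al.\ \cite{copw}. Section~\ref{sec:local} uses Mermin's parity test \cite{mermin}. The idea of privately releasing a rerandomised ciphertext comes from the separation of privacy and replicability by Bun et al.\ \cite{bun}.

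\section{Gentle Decisions -- An Overview}\label{sec:over}
\subsection{Definitions}
Write $\TD(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$ for trace distance and $\|\cdot\|$ for operator norm. In dimension $D$, put $\tau=\tr/D$ and $\|A\|_2^2=\tau(A^\dagger A)$. A \textit{product state} is a tensor product of states, possibly mixed, of the individual registers. A \textit{separable} state is a mixture of product states. Logarithms are natural unless marked.

A \textit{decision rule} is an operator $0\le E\le I$ on $(\C^d)^{\otimes n}$, which accepts $\rho$ with probability $\tr E\rho$. Two product states are \textit{neighbours} if they differ in one register. The rule is \textit{$\varepsilon$-private} if, for all neighbours $\rho,\rho'$,
\[
\tr F\rho\le e^{\varepsilon}\tr F\rho'\qquad\text{for }F\in\{E,I-E\}.
\]
It is \textit{$\varepsilon$-fair} if $|\tr E(\rho-\rho')|\le\varepsilon$ for all neighbours. This is Lipschitz fairness for the Hamming metric. Every $\varepsilon$-private rule is $\varepsilon$-fair, since $1-e^{-\varepsilon}\le\varepsilon$.

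An \textit{instrument} returns an outcome $y$ with probability $p_y$ and leaves the registers in a state $\rho_y$. It is \textit{$\alpha$-gentle} if $\sum_yp_y\TD(\rho_y,\rho)\le\alpha$ for every product input $\rho$. It is \textit{strictly} $\alpha$-gentle if $\TD(\rho_y,\rho)\le\alpha$ for each possible outcome, as in \cite{AR}. Our impossibility results use the weaker notion and so cover both.

The \textit{error} of a two-outcome instrument relative to $E$ is the largest difference between their acceptance probabilities on a product state. Define
\[
\Delta_\alpha(n,d,\varepsilon)=\sup_{E\ \varepsilon\text{-private}}\ \inf_{\mathcal I\ \alpha\text{-gentle}}\ \mathrm{error}(\mathcal I,E).
\]

\subsection{The price of gentleness}
Put
\[
\kappa=1+\frac{\log n}{\log d},\qquad \ell=\frac{\log n}{\log(d\log n)}.
\]

\begin{theorem}\label{thm:main}
There are absolute constants $c,\alpha_0,n_0>0$ with the following property. For each $0<\alpha\le\alpha_0$ there is $C_\alpha$ such that, for all $n\ge n_0$, $d\ge2$ and $1/n\le\varepsilon\le1$,
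\[
c\min\Big\{1,\frac{\varepsilon n}{\kappa}\Big\}\ \le\ \Delta_\alpha(n,d,\varepsilon)\ \le\ C_\alpha\min\Big\{1,\frac{\varepsilon n}{1+\ell}\Big\}.
\]
The same bounds hold for fair rules in place of private rules. They hold for strict gentleness if the upper bound is multiplied by $\log(2+\ell)$.
\end{theorem}

If $d\ge\log n$ then $1+\ell\ge\kappa/2$, so the bounds match. If $d\ge n^{\Omega(1)}$, ignoring the data is optimal in the worst case up to a constant factor. For qubits, the error vanishes when $\varepsilon n=o(\log n/\log\log n)$ and is bounded below when $\varepsilon n=\log n$. In the latter case $\varepsilon\sqrt n\to0$, so the substitution question of \cite{AR} has a negative answer.

\subsection{What gentleness forces}
Represent an instrument by an isometry $V:\mathcal H\to\mathcal H\otimes\mathcal K$, where the environment $\mathcal K$ contains the outcome. If it is $\alpha$-gentle, then
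\begin{equation}\label{eq:fid}
\|(\bra\psi\otimes I)V\ket\psi\|^2\ge1-\alpha\quad\text{for every pure product state }\psi.
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $\mathcal H=\bigotimes_i\C^{d_i}$ have dimension $D$, with all $d_i\ge2$.
\begin{enumerate}
\item[(a)] If a contraction $V$ satisfies \eqref{eq:fid}, the vector $\chi=(\tau\otimes\mathrm{id})(V)\in\mathcal K$ has $\|\chi\|^2\ge1-3\alpha/2$.
\item[(b)] If $E'$ is the acceptance operator of an $\alpha$-gentle instrument, then every state $\sigma$ satisfies $|\tr E'\sigma-\tau(E')|\le\sqrt{6\alpha}\,\|D\sigma-I\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each register choose a Hermitian $\tau$-orthonormal operator basis containing $I$. Expand $V=\sum_PP\otimes\chi_P$ in tensor products of these bases. Then $\chi_I=\chi$ and $\sum_P\|\chi_P\|^2\le1$. For a product $\psi$ of independent Haar-random states,
\[
\E\,\bra\psi P\ket\psi\bra\psi P'\ket\psi=\delta_{PP'}\prod_{i:P_i\ne I}(d_i+1)^{-1}.
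\]
Averaging \eqref{eq:fid} gives $1-\alpha\le\|\chi\|^2+(1-\|\chi\|^2)/3$, which is (a).

For (b), write $E'=V^\dagger\Pi V$ with $\Pi$ a projector on the environment, and put $V_0=I\otimes\chi$. Then $\|V-V_0\|_2^2=1-\|\chi\|^2\le3\alpha/2$, and $V_0^\dagger\Pi V_0=pI$ for a scalar $p$. The identity
\[
E'-pI=V^\dagger\Pi(V-V_0)+(V-V_0)^\dagger\Pi V_0
\]
gives $\|E'-pI\|_2\le\sqrt{6\alpha}$. Apply Cauchy--Schwarz to $\tr E'\sigma-\tau(E')=\tau((E'-pI)(D\sigma-I))$.
\end{proof}

\section{Limits of Non-Destructive Auditing}\label{sec:lower}
\subsection{Overview}
We prove the lower bound of Theorem~\ref{thm:main} by taking a vote among small blocks of registers. Each vote has bias at most $\theta$ on every product input, which gives privacy. A bias of order $\theta$ is nevertheless attained on a separable state within $O(\theta)$ of maximally mixed in the sense of Lemma~\ref{lem:rigid}. A gentle instrument recovers only a small fraction of that signal. The rate is governed by how few registers a block needs.

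\begin{lemma}\label{lem:block}
There are absolute constants $c_0>0$ and $C_0\ge1$ such that the following holds for every $d\ge2$ and $0<\theta\le1$. On at most $C_0(1+\log(1/\theta)/\log d)$ registers, with dimensions between $2$ and $d$ and total dimension $D$, there are a traceless Hermitian $H$ and a separable state $\sigma$ with
\begin{equation}\label{eq:block}
\|H\|\le1,\qquad \sup_{\rho\ \mathrm{product}}|\tr H\rho|\le\theta,\qquad \tr H\sigma\ge c_0\theta,\qquad\|D\sigma-I\|_2\le2\theta.
\end{equation}
\end{lemma}

\subsection{Constructing the blocks}
This subsection proves Lemma~\ref{lem:block}. After halving $c_0$, it suffices to achieve \eqref{eq:block} with some $\theta'\in[\theta/2,\theta]$ in place of $\theta$.

\subsubsection{Qubit blocks}
Let $G=(X^{\otimes3}+Z^{\otimes3})/\sqrt2$, where $X,Z$ are Pauli matrices. The two terms anticommute, so $G^2=I$. On a product state with Bloch coordinates $x_i,z_i$,
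\[
\sqrt2\,|\tr G\rho|\le|x_1x_2|+|z_1z_2|\le1.
\]
Take $H=G^{\otimes j}$, $\theta'=2^{-j/2}$ and $\sigma=(I+\theta'H)/D$. This $\sigma$ is an average of states $(I+P)/D$ with $P$ a Pauli string. Each is diagonal in a product basis, so $\sigma$ is separable. Also $\tr H\sigma=\|D\sigma-I\|_2=\theta'$. Thus $O(1+\log(1/\theta))$ qubits suffice, which proves the lemma for $d<46$.

\subsubsection{Gaussian blocks}
Take $k\ge k_0$ registers of dimensions $d_i\in\{u,u+1\}$, where $u=\min_id_i\ge46$ and $k_0$ is a large absolute constant. Put
\[
\beta^2=\tfrac1{16}ku\log k,\qquad s=\prod_i(d_i+1)^{-1/2},\qquad\theta'=\beta s,
\]
and suppose $\theta'\le1$. Let $P$ range over the $N=\prod_i(d_i^2-1)$ basis operators of Lemma~\ref{lem:rigid} that have no identity factor. Set $H=N^{-1/2}\sum_P\xi_PP$, with independent standard Gaussians $\xi_P$.

Identify pure product states with their projectors, and let $d\psi$ be product Haar measure. The variables $g_\psi=\tr(H\psi)/s$ are standard Gaussians, and
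\begin{equation}\label{eq:cov}
\E g_\psi g_\phi=\prod_ir_i,\qquad r_i=\frac{d_iq_i-1}{d_i-1},\qquad q_i=\tr\psi_i\phi_i .
\end{equation}
The Haar second moment also gives $D\int g_\psi\,\psi\,d\psi=sH$. We need three estimates.

\textit{Operator norm.} For $Y=\sum_j\xi_jA_j$ with Hermitian $D\times D$ coefficients, Bandeira, Boedihardjo and van Handel \cite[Theorem 1.2]{bbvh} give
\[
\E\|Y\|\le2\varsigma+C(v\varsigma)^{1/2}(\log D)^{3/4},
\]
where $\varsigma^2=\|\sum_jA_j^2\|$ and $v^2=\sup_{\tr M^\dagger M\le1}\sum_j|\tr A_jM|^2$. For $H$ we have $\varsigma=1$ and $v^2=D/N\le D^{-1/2}$. Hence $\E\|H\|=O(1)$.

\textit{Product inputs.} On register $i$, take a net of pure states of trace-norm radius $1/(2k)$ and size at most $(Ck)^{2d_i}$. A difference of two pure states at this distance is $t$ times a difference of orthogonal pure states, with $t\le1/(4k)$. Telescoping over the registers shows that $\sup_\psi|g_\psi|$ is at most twice the maximum over the product net. The logarithm of the size of that net is $O(\beta^2)$. The Gaussian maximal inequality therefore gives $\E\sup_\psi|\tr H\psi|=O(\theta')$.

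\textit{A separable tilt.} Define $W$ and $R$ by
\[
W=D\int e^{\beta g_\psi-\beta^2/2}\,\psi\,d\psi=I+\theta'H+R.
\]
We claim that $\E\|R\|_2^2=o(\theta'^2)$ as $k\to\infty$, uniformly in $u$. For jointly standard Gaussians with correlation $r$, the two values of $e^{\beta g-\beta^2/2}-1-\beta g$ have expected product $e^{\beta^2r}-1-\beta^2r$. By \eqref{eq:cov},
\begin{equation}\label{eq:R}
\E\|R\|_2^2=\sum_{j\ge2}\frac{\beta^{2j}}{j!}\prod_i\E\big[d_iq_ir_i^j\big],
\end{equation}
where $q_i$ has law $\mathrm{Beta}(1,d_i-1)$. We have $-1/(d_i-1)\le r_i\le q_i$, $\E[d_iq_i]=1$, and
\[
\E[d_iq_i^{j+1}]=\prod_{l=1}^j\frac{l+1}{d_i+l}\ge(d_i-1)^{-j}.
\]
It follows that
\[
\big|\E[d_iq_ir_i^j]\big|\le\frac{4\pi_j}{d_i+1},\qquad\text{where }\ \pi_j=\prod_{l=2}^j\frac{l+1}{u+l}\le\frac1{16}.
\]
As $4\pi_j\le\pi_j^{1/2}$, the sum \eqref{eq:R} is at most $\theta'^2\sum_{j\ge2}b_j$, where
\[
b_j=\frac{\beta^{2j-2}}{j!}\,\pi_j^{k/2}=\prod_{l=2}^ja_l,\qquad a_l=\frac{\beta^2}{l}\Big(\frac{l+1}{u+l}\Big)^{k/2}.
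\]
Let $J=\lfloor(u-1)\sqrt k\rfloor-1$. For $2\le l\le J$, put $x=(l+1)/(u-1)\le\sqrt k$. Then
\[
a_l\le\frac{k\log k}{x}\Big(\frac x{1+x}\Big)^{k/2}\le k\log k\,\exp\Big(-\frac{k/2-1}{1+\sqrt k}\Big)=o(1).
\]
So $\sum_{j=2}^Jb_j=o(1)$, by comparison with a geometric series. For the remaining terms,
\[
\log\frac1{\pi_J}\ge\sum_{l=2}^J\frac{u-1}{u+l}\ge(u-1)\log\frac{u+J+1}{u+2}\ge(u-1)\log\frac{\sqrt k}2\ge\frac u4\log k.
\]
Hence $\sum_{j>J}b_j\le e^{\beta^2}\pi_J^{k/2}\le e^{-\beta^2}$, which proves the claim.

Now $N\|H\|_2^2$ is chi-squared with $N$ degrees of freedom. For large $k_0$, Markov's and Chebyshev's inequalities give an absolute $C\ge1$ and a single realisation with
\[
\|H\|\le C,\qquad\sup_\psi|\tr H\psi|\le C\theta',\qquad\|R\|_2\le\theta'/10,\qquad\tfrac12\le\|H\|_2^2\le2.
\]
Then $w=\tau(W)=1+\tau(R)$ lies in $[0.9,1.1]$. The state $\sigma=W/(Dw)$ is separable by construction, and
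\[
\|D\sigma-I\|_2=\frac{\|\theta'H+R-\tau(R)I\|_2}{w}\le2\theta',\qquad
\tr H\sigma=\frac{\theta'\|H\|_2^2+\tau(HR)}{w}\ge\frac{\theta'}4 .
\]
Replacing $H$ by $H/C$ gives \eqref{eq:block} for $\theta'$.

\subsubsection{Choosing the dimensions}
Let $d\ge46$ and $k=\lceil k_0+4\log(1/\theta)/\log d\rceil$. If $\theta\ge47^{-k/2}$, the qubit construction uses $O(k)$ registers and we are done. Otherwise $\beta s>\theta$ when every $d_i=46$, whereas $\beta s\le d^{-k/4}\le\theta$ when every $d_i=d$.

Pass from the first choice to the second by repeatedly raising a smallest dimension by one. In each step $\beta$ does not decrease and $s$ falls by a factor less than two. The first choice with $\beta s\le\theta$ therefore has $\beta s\ge\theta/2$. This proves Lemma~\ref{lem:block}.\qed

\subsection{The lower bound}
Put $\lambda=\min\{1,\varepsilon n/\kappa\}$, and note that $\lambda\ge1/n$. For $\theta\ge n^{-2}$, a block fits in $b=\lfloor2C_0\kappa\rfloor$ registers. Set
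\[
m=\lfloor n/b\rfloor,\qquad t=m^{-1/2},\qquad a=1/(8C_0),\qquad\theta=a\lambda t.
\]
For $n\ge n_0$ we have $m\ge n/(2b)$ and $\theta\ge n^{-2}$. Take $m$ copies of the block of Lemma~\ref{lem:block}.

We may work on these blocks alone. A rule on them extends to $(\C^d)^{\otimes n}$ by discarding unused registers and applying local channels $\C^d\to\C^{d_i}$ that fix states on $\C^{d_i}$. This preserves privacy. Conversely, a gentle instrument on the full space restricts to one on the blocks: supply fixed states for unused registers, and apply the same channels to its output.

Our rule measures $\{(I\pm H)/2\}$ on each block, obtaining signs $S_1,\dots,S_m$. It accepts with probability $\frac12+\frac14\sin(t\sum_jS_j)$. If the blocks are in independent states $\rho_j$ and $h_j=\tr H\rho_j$, the overall acceptance probability is
\begin{equation}\label{eq:f}
f=\frac12+\frac14\,\mathrm{Im}\prod_{j=1}^m(\cos t+ih_j\sin t).
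\end{equation}
On product inputs, changing one register moves one $h_j$ by at most $2\theta$. It therefore moves $f$ by at most $\theta t/2=a\lambda/(2m)\le a\lambda b/n\le\varepsilon/4$. Since $f\in[\frac14,\frac34]$, the rule is $\varepsilon$-private, and hence $\varepsilon$-fair.

On the maximally mixed state, $f=\frac12$. On $\sigma^{\otimes m}$, every factor in \eqref{eq:f} is $z=\cos t+ih\sin t$ with $c_0\theta\le h\le\theta$. We have $|z|^m\ge(1-t^2/2)^m\ge\frac12$ and $ht/2\le\arg z\le2ht$. Thus $c_0a\lambda/2\le m\arg z\le1$, and
\[
f(\sigma^{\otimes m})-\tfrac12\ge c_0a\lambda/32.
\]
On the other hand,
\[
\|D^m\sigma^{\otimes m}-I\|_2^2=(1+\|D\sigma-I\|_2^2)^m-1\le e^{4a^2\lambda^2}-1\le9a^2\lambda^2.
\]
By Lemma~\ref{lem:rigid}(b), the acceptance probabilities of an $\alpha$-gentle instrument on these two states differ by at most $3a\lambda\sqrt{6\alpha}$. Choose $\alpha_0\le\frac12$ so that this is at most $c_0a\lambda/64$. The instrument then differs from the rule by at least $c_0a\lambda/128$ on one of the two states. Both are separable, so it does so on some product state. This proves the lower bound of Theorem~\ref{thm:main}.\qed

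\section{Mitigating Disturbance}\label{sec:upper}
\subsection{Overview}
For the upper bound we smooth the rule. Let $\mathcal N(\rho)=(1-\delta)\rho+\delta I/d$, and define $E_\delta$ by $\tr E_\delta\rho=\tr E\,\mathcal N^{\otimes n}(\rho)$. The noise enters only the definition of the new operator and is not applied to the data. If $E$ is $\varepsilon$-fair, the two acceptance probabilities differ by at most $\varepsilon n\delta$ on product states, since $n\delta$ registers are replaced on average. We show that $E_\delta$ has small variance, and can therefore be measured gently.

\subsection{Variance after smoothing}
\begin{lemma}\label{lem:var}
If $E$ is $\varepsilon$-fair, then for every product state $\rho$, every $0<\delta\le1$ and every integer $K\ge0$,
\[
\Var_\rho(E_\delta):=\tr\rho E_\delta^2-(\tr\rho E_\delta)^2\le\tfrac14(1-\delta)^{K+1}+\tfrac14(d^2/\delta)^{2K}n\varepsilon^2.
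\]
\end{lemma}

\begin{proof}
Purify each register separately, obtaining $\ket\psi=\bigotimes_i\ket{\psi_i}$. The projectors $\Pi_S=\bigotimes_{i\in S}(I-\psi_i)\otimes\bigotimes_{i\notin S}\psi_i$ are orthogonal and sum to $I$. Hence
\[
\Var_\rho(E_\delta)=\sum_{S\ne\emptyset}\|\Pi_SE_\delta\ket\psi\|^2.
\]

\textit{Large sets.} Let $U$ contain each register independently with probability $\delta$. Let $B_U$ be the normalised partial trace of $E-I/2$ over $U$, tensored with the identity on $U$. Then $E_\delta-I/2=\E B_U$ and $\|B_U\|\le\frac12$. Moreover $\Pi_SB_U\ket\psi=0$ if $U$ meets $S$. For $S\neq\emptyset$, Cauchy--Schwarz gives
\[
\|\Pi_SE_\delta\ket\psi\|^2\le(1-\delta)^{|S|}\,\E\|\Pi_SB_U\ket\psi\|^2.
\]
Summing over $|S|>K$ gives the first term.

\textit{Small sets.} Let $Q_1,\dots,Q_{d^2-1}$ be traceless Hermitian matrices with $\tr Q_aQ_b=\delta_{ab}$, and put $\sigma_i=\mathcal N(\rho_i)$. For a tuple $a=(a_i)_{i\in S}$, define
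\[
Q_a=\bigotimes_{i\in S}Q_{a_i},\qquad c_{S,a}=\tr\Big[E\Big(Q_a\otimes\bigotimes_{i\notin S}\sigma_i\Big)\Big].
\]
Contracting $E_\delta$ with $\psi_i$ for all $i\notin S$ leaves $(1-\delta)^{|S|}\sum_ac_{S,a}Q_a$, plus terms with an identity factor in $S$. Those terms contribute nothing to $\Pi_SE_\delta\ket\psi$. Bounding operator norm by Hilbert--Schmidt norm, we get
\begin{equation}\label{eq:small}
\|\Pi_SE_\delta\ket\psi\|^2\le\sum_ac_{S,a}^2.
\end{equation}

Now choose independent uniform signs $\zeta_i$ and indices $a_i$. Each $\omega_i=\sigma_i+(\delta/d)\zeta_iQ_{a_i}$ is a state, since $\sigma_i\ge\delta I/d$. By fairness, $Y=\tr(E\bigotimes_i\omega_i)$ changes by at most $\varepsilon$ when one pair $(\zeta_i,a_i)$ changes. Orthogonality of the products of signs and the classical Efron--Stein inequality give
\[
\sum_{S\ne\emptyset}\Big(\frac{\delta^2}{d^2(d^2-1)}\Big)^{|S|}\sum_ac_{S,a}^2=\Var Y\le\frac{n\varepsilon^2}4.
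\]
With \eqref{eq:small}, this bounds the sum over $1\le|S|\le K$ by the second term.
\end{proof}

\subsection{The upper bound}
Suppose that a rule $E'$ has variance at most $\nu$ on all product states. Implement it with Kraus operators $\sqrt F$, for $F\in\{E',I-E'\}$. On a purified product input, let $p=\langle F\rangle$ be the probability of an outcome. The conditional state is at trace distance $(\Var(\sqrt F)/p)^{1/2}$ from the input. Since $(\sqrt x-\sqrt p)^2\le\min\{|x-p|,(x-p)^2/p\}$,
\[
\Var(\sqrt F)\le\langle(\sqrt F-\sqrt p)^2\rangle\le\min\{\sqrt\nu,\nu/p\}.
\]
So the damage for that outcome is at most $\sqrt\nu/p$. By Cauchy--Schwarz, the average damage is at most $(4\nu)^{1/4}$. Discarding the purification increases neither.

We may assume $\varepsilon n\le1+\ell$, as the bound is otherwise trivial. We may also assume that $n$ is large in terms of $\alpha$. Indeed, for bounded $n$ the quantity $\ell$ is bounded, and a constant rule has error at most $\varepsilon n$.

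For $0<v\le1/e$, put $K=\lfloor\ell/8\rfloor$ and $\delta=\min\{1,\log(1/v)/(K+1)\}$. Then $\delta\ge1/\log n$, so $(d^2/\delta)^{2K}\le(d\log n)^{4K}\le\sqrt n$. Using Lemma~\ref{lem:var} and $K+1\ge(1+\ell)/9$, every product state satisfies
\begin{equation}\label{eq:final}
\Var_\rho(E_\delta)\le\frac v4+\frac{(1+\ell)^2}{4\sqrt n},\qquad|\tr(E-E_\delta)\rho|\le\frac{9\varepsilon n\log(1/v)}{1+\ell}.
\end{equation}
Take $v=\alpha^4/2$. As $\ell\le\log_2n$, the variance is at most $\alpha^4/4$ for large $n$. Thus $E_\delta$ has an $\alpha$-gentle implementation with the required error.

For strict gentleness, put $\gamma=1/(2+2\ell)$ and $v=\alpha^2\gamma^2$, and use $E'=\gamma I+(1-2\gamma)E_\delta$. Both outcomes have probability at least $\gamma$, and the variance is at most $v$ for large $n$. Each outcome therefore causes damage at most $\alpha$. The error in \eqref{eq:final} grows by at most $\gamma\le\varepsilon n/(1+\ell)$, and $\log(1/v)=O_\alpha(\log(2+\ell))$. This completes the proof of Theorem~\ref{thm:main}.\qed

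\section{Privacy with Local Measurements}\label{sec:local}
\subsection{Overview}
The rule of Section~\ref{sec:lower} measures several registers jointly. At $\varepsilon$ of order $(\log n)/n$ this is unnecessary, and the error can approach the value $\frac12$ achieved by a fair coin.

\begin{theorem}\label{thm:local}
For each $0<\gamma<\frac12$ there are $C,\alpha>0$ such that, for all large $n$, some $(C\log n/n)$-private rule on $n$ qubits has no $\alpha$-gentle replacement with error at most $\frac12-\gamma$. The rule measures each qubit in a random choice of the $X$ or $Y$ basis and processes the results classically.
\end{theorem}

The statement of \cite[Theorem 5(2)]{AR} allows general local POVMs. Theorem~\ref{thm:local} shows that it cannot hold in that generality when privacy is assumed only on product states. There is no conflict with the projective case quoted in Section~\ref{sec:lit}, since our four-outcome qubit measurement is not projective.

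\subsection{The rule}
Fix a large constant $L=L(\gamma)$. Let $m=\lfloor n/\log_2n\rfloor$ and $t=m^{-1/2}$. Choose $k$ so that $\eta=2^{-k}$ lies in $[Lt,2Lt)$. For large $n$ we can form $m$ disjoint blocks of $k$ qubits.

Record an $X$ outcome as $z=\pm1$ and a $Y$ outcome as $z=\pm i$, so that $\E z=\bra1\rho\ket0$. For block $j$, draw a sign $S_j$ whose conditional mean is the real part of the product of its $k$ records. On a product input its mean is $h_j=\mathrm{Re}\bra{1^k}\rho_j\ket{0^k}$, and $|h_j|\le\eta$. Accept with probability $g(t\sum_jS_j)$, where $g(x)=1/(1+e^{-x})$.

Both $\log g$ and $\log(1-g)$ are $1$-Lipschitz. With the other blocks fixed, each outcome therefore has probability $A(1+wh_j)$, where $A>0$ and $|w|\le t$ do not depend on block $j$. The privacy ratio is at most $(1+\eta t)/(1-\eta t)\le e^{6L/m}$, as required.

\subsection{Repetition would reveal too much}
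Define ensembles $\mu_\pm$ of product states, with independent blocks. With probability $\frac12$ a block is $\ket{0^k}$. Otherwise it is $\bigotimes_l(\ket0+\zeta_l\ket1)/\sqrt2$, where the $\zeta_l$ are uniform fourth roots of unity subject to $\prod_l\zeta_l=\pm1$. The two kinds of block have $h_j=0$ and $h_j=\pm\eta$ respectively.

With probability $1-o(1)$, at least $m/3$ blocks are of the second kind. Then $\pm t\sum_jS_j$ has mean at least $L/3$ and variance at most one. For large $L$, Chebyshev's inequality shows that the rule identifies the sign of the ensemble with probability at least $1-\gamma/2$ on each such input.

The average state of a block is
\[
\rho_\pm=\tfrac12\ket{0^k}\!\bra{0^k}+\tfrac\eta2\big(I\pm\ket{0^k}\!\bra{1^k}\pm\ket{1^k}\!\bra{0^k}\big).
\]
These states agree off the span of $\ket{0^k}$ and $\ket{1^k}$, on which both have trace $p=\frac12+\eta$. Positive $2\times2$ matrices satisfy $\|\sqrt A\sqrt B\|_1^2=\tr AB+2\sqrt{\det A\det B}$. Therefore
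\[
\|\sqrt{\rho_+}\sqrt{\rho_-}\|_1=1-p+\sqrt{p^2-\eta^2}\ge1-2\eta^2.
\]
The root fidelity $F$ of the $m$-fold products is thus at least $e^{-16L^2}$. By the Helstrom bound and $\TD\le\sqrt{1-F^2}$, any procedure for guessing a uniformly chosen sign errs with probability at least $e^{-32L^2}/4$.

Suppose that an $\alpha$-gentle instrument has error at most $\frac12-\gamma$. On the typical inputs above, it identifies the sign with probability at least $\frac12+\gamma/2$. After one run, the outcome and the registers are jointly within trace distance $\alpha$ of an independent outcome and the original input. By induction, $r$ runs on the same registers give outcomes within total variation $r\alpha$ of independent trials. Their majority errs with probability at most $e^{-r\gamma^2/2}+r\alpha+o(1)$. Choosing $r$ large and then $\alpha$ small contradicts the previous bound. This proves Theorem~\ref{thm:local}.\qed

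\section{Complexity and Cryptography}\label{sec:lwe}
\subsection{Overview}
The roadmap \cite{perrier} distinguishes whether an ethical constraint can be met from whether it can be met efficiently. A classical $\varepsilon$-private algorithm, applied to computational-basis measurements, always has an $O(\varepsilon\sqrt n)$-gentle implementation \cite{AR}. We show that every such implementation may be infeasible.

We use Regev's cryptosystem \cite{regev} with security parameter $N$. Let $q>5$ be a prime of size polynomial in $N$, let $M=\lceil6N\log_2q\rceil$, and put $\mathcal X=\Z_q^{N+1}$. The public key $A\in\Z_q^{(N+1)\times M}$ consists of a uniform matrix $A'$ with $N$ rows and a last row $s^TA'+e^T$. Here $s$ is secret, and $\sum_j|e_j|<q/10$ except with negligible probability. A bit $b$ is encrypted by computing $Ar$, for uniform $r\in\{0,1\}^M$, and adding $b\lfloor q/2\rfloor$ to the last coordinate. Call this distribution $\nu_b$.

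We assume that LWE is hard for quantum polynomial time at these parameters. The standard consequence is that, given $A$, polynomially many samples of $\nu_0$ cannot be efficiently distinguished from samples of $\nu_1$.

On a database $x\in\mathcal X^n$, our algorithm $\mathcal A_A$ tosses a fair coin. On heads it outputs a uniform element of $\mathcal X$. On tails it outputs $x_i+Ar$, for uniform $i$ and $r$.

\begin{theorem}\label{thm:lwe}
Let $n$ be polynomial in $N$. For all but a negligible fraction of keys, the polynomial-time algorithm $\mathcal A_A$ is $(2q/n)$-differentially private. Under the assumption above, no quantum polynomial-time procedure given $A$ implements, for a $1-o(1)$ fraction of keys, a $\frac1{50}$-gentle instrument whose output on every $\ket x$ is within total variation $\frac1{100}$ of $\mathcal A_A(x)$.
\end{theorem}

Taking $n$ to be a large enough polynomial makes $\varepsilon\le n^{-1+\gamma}$ for any fixed $\gamma>0$.

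\subsection{Privacy}
Let $a_j$ be the columns of $A'$. Fourier inversion gives, for every $v\in\Z_q^N$,
\[
q^N\Pr_r[A'r=v]\le1+\sum_{\xi\ne0}\prod_{j=1}^M|\cos(\pi\langle\xi,a_j\rangle/q)|.
\]
For each $\xi\ne0$, the factors are independent and have mean square $\frac12$. The sum thus has expectation at most $q^N2^{-M/2}\le2^{-N}$. Except for a $2^{-N}$ fraction of keys, it follows that $\nu_0(y)\le2q/|\mathcal X|$ for all $y$. The probability of output $y$ is
\[
\frac1{2|\mathcal X|}+\frac1{2n}\sum_i\nu_0(y-x_i).
\]
Changing one record multiplies this by at most $1+2q/n$.

\subsection{Gentleness breaks the encryption}
Suppose the procedure exists. Keeping all its workspace gives an efficient isometry $V$. Let $\omega_x$ be the state of its environment on input $\ket x$. Given a challenge $x'\sim\nu_b^{\otimes n}$, sample $x\sim\nu_0^{\otimes n}$ and apply the swap test to $\omega_x\otimes\omega_{x'}$. We bound its rejection probability in each case, absorbing exceptional keys into $o(1)$.

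If $b=1$, the tails outputs on $x$ and $x'$ have disjoint supports, since they decrypt to different bits. The two output laws are at total variation $\frac12$. The environment contains the outcome, so $\TD(\omega_x,\omega_{x'})\ge0.48$. Since $\tr\omega\omega'\le1-\TD(\omega,\omega')^2$, the test rejects with probability at least $0.48^2/2-o(1)>0.11$.

If $b=0$, then $x_i\ne x_i'$ for all $i$ except with negligible probability. Fix such a pair, and compress $V$ to the $n$-qubit space $\bigotimes_i\mathrm{span}\{\ket{x_i},\ket{x'_i}\}$. Let $z$ choose $x_i$ or $x'_i$ independently and uniformly in each position, and let $\bar z$ make the opposite choices. By Lemma~\ref{lem:rigid}(a), the vector
\[
\chi=\E_z\chi_z,\qquad\text{where }\chi_z=(\bra z\otimes I)V\ket z,
\]
has squared norm at least $1-3\alpha/2$, with $\alpha=\frac1{50}$. Put $\hat\chi=\chi/\|\chi\|$. Then
\[
\E_z\bra{\hat\chi}\omega_z\ket{\hat\chi}\ge\E_z|\langle\hat\chi,\chi_z\rangle|^2\ge\|\chi\|^2\ge1-3\alpha/2.
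\]
The rejecting projector of the swap test annihilates $\hat\chi\otimes\hat\chi$. By a union bound, the test rejects $\omega_z\otimes\omega_{\bar z}$ with average probability at most $3\alpha$. All $2n$ records are independent with the same law, so $(z,\bar z)$ is distributed as $(x,x')$. The rejection probability is therefore at most $0.06+o(1)$.

The test distinguishes $b=0$ from $b=1$ with constant advantage, contrary to the assumption. This proves Theorem~\ref{thm:lwe}.\qed

\section{Conclusion}\label{sec:conc}
We have given a quantitative form of the claim in \cite{perrier} that measurement makes the governance of quantum decisions distinctive.
\begin{enumerate}
\item \textit{Certification.} A certificate of privacy or fairness on independent records does not ensure that a decision can be made non-destructively. This remains so at $\varepsilon=O((\log n)/n)$, with local measurements, and with arbitrary redesign allowed.
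\item \textit{Mitigation.} Smoothing by depolarising noise is an order-optimal remedy in the worst case when $d\ge\log n$ and the average damage is held to a small constant.
\item \textit{Feasibility.} Where a gentle implementation exists, running it can be as hard as breaking lattice cryptography.
\item \textit{Open questions.} A gap of at most $\log\log n$ remains when $d<\log n$, including for qubits. Our upper bound for strict gentleness loses a further factor of at most that order. Theorem~\ref{thm:main} concerns binary decisions, and we have not determined the rate for many outcomes.
\end{enumerate}

\end{document}
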